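\documentclass[11pt]{amsart}
\usepackage{amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate,1]{label={(\roman*)}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{construction}[definition]{Construction}
\newtheorem{example}[definition]{Example}
\newtheorem{question}[definition]{Question}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{definition*}{Definition}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\CI}{\mathcal C^\infty}
\newcommand{\cdR}{\widehat{\operatorname{dR}}}
\newcommand{\J}{\mathcal J}
\newcommand{\Q}{\mathcal Q}
\newcommand{\M}{\mathbf M}
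\newcommand{\ve}{\varepsilon}
\newcommand{\pd}{\partial}
\newcommand{\ala}{\texttt{ala}}
\newcommand{\wt}{\widetilde}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\im}{Im}

\begin{document}
\title[A criterion for the de Rham theorem]{A criterion for the de Rham theorem in derived differential geometry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
On which derived manifolds is the Hodge completed derived de Rham complex a resolution of the constant sheaf? Taroyan gave sufficient conditions and a counterexample. In the first part, we give a necessary and sufficient condition for an arbitrary smooth system of equations $f=0$. It is a polynomial filling inequality for chains in the sublevel sets of $|f|$. The same theorem describes all closed sets on which the Whitney--de Rham complex satisfies the Poincar\'e lemma. In the second part, we show that in at most three variables the condition depends only on the homology of the sublevel sets, and that the local cohomology is either trivial or of dimension $2^{\aleph_0}$. Both statements fail in four variables. Finally, every compact locally contractible derived manifold has a thickening on which the de Rham theorem holds.
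\end{abstract}
\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{What is the problem?}
We want to decide from the equations of a derived $\CI$-manifold whether it satisfies the de Rham theorem. We first recall what is known.

\subsubsection{}
In complex algebraic geometry no condition is needed. The work of Grothendieck \cite{G}, Hartshorne \cite{H} and Bhatt \cite{B} gives the following statement.

\smallskip
{\it The Hodge completed derived de Rham cohomology of a scheme of finite type over $\mathbb C$ is the cohomology of the constant sheaf on its space of complex points.}
\smallskip

For smooth functions, the basic result is due to Brasselet--Pflaum \cite[Theorem 7.1]{BP}. Other proofs were given by Chen \cite{Ch} and Prelli \cite{P}.

\smallskip
{\it Let $Z\subseteq\R^n$ be closed and subanalytic. Then the Whitney--de Rham complex, consisting of smooth forms modulo forms flat on $Z$, resolves the constant sheaf on $Z$.}
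\smallskip

Taroyan \cite{T} studied the Hodge completed derived de Rham complex $\cdR_X$ of a derived manifold $X$. In that paper $X$ is called \emph{algebraically locally acyclic}, or \ala, if all stalks of $\cdR_X$ are equivalent to $\R$. The de Rham theorem takes the following form \cite[Theorem 5.4]{T}.

\smallskip
{\it If $X$ is \ala, then $\cdR_X$ computes the constant sheaf cohomology of the underlying space $X(\R)$.}
\smallskip

The hypothesis is verified there in three cases: analytic equations, locally smoothly contractible $X$, and \L ojasiewicz ideals with subanalytic zero set which are principal or generated by a regular sequence. It is shown to fail for the equation $\sin^2(1/x)e^{-1/x^2}=0$. Since the hypothesis is the Poincar\'e lemma itself, the problem is to say what it means for general equations.

\subsection{What is proved here?}
We say that $X$ is \emph{cut out} by a smooth map $f\colon\R^n\to\R^k$ if $\pi_0\CI(X)\cong\CI(\R^n)/(f_1,\dots,f_k)$. Every derived manifold is cut out by some $f$. For an open set $W$, put $W_\delta=W\cap\{|f|<\delta\}$. We write $\M$ for the mass of a real chain.

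\subsubsection{The criterion}
\begin{definition*}[\ref{def:conditions}]
Condition (Fill) holds at $x\in X(\R)$ if every neighbourhood $U$ of $x$ admits a smaller neighbourhood $V$ and an exponent $K$ with the following property. For every $m$ there is $N$ such that, for all small $\delta$ and every chain $a$ in $V_\delta$, some chain $c$ in $U_{\delta^{1/N}}$ satisfies
\[
\M(a-\pd c)+\delta^m\M(c)\le\delta^{-K}\bigl(\M(\pd a)+\delta^m\M(a)\bigr).
\]
\end{definition*}

In words, a chain which is nearly a cycle must be nearly a boundary, at polynomial cost.

\begin{theorem*}[\ref{thm:criterion}, \ref{cor:deRham}]
Let $X$ be any derived manifold, cut out by $f$. The de Rham comparison map is an isomorphism for every open subset of $X$ if and only if (Fill) holds at every point.
\end{theorem*}

The proof applies to any non-negative locally Lipschitz function in place of $|f|$. For a distance function it extends the theorem of Brasselet--Pflaum to a necessary and sufficient condition on an arbitrary closed set.

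\subsubsection{When is the criterion topological?}
One might hope to replace (Fill) by something simpler. This is possible in three variables.

\begin{theorem*}[\ref{thm:three}]
Let $n\le3$ and $x\in X(\R)$. The following are equivalent.
\begin{enumerate}
\item $\cdR_{X,x}\simeq\R$.
\item The cohomology of $\cdR_{X,x}$ has dimension less than $2^{\aleph_0}$.
\item For every $U$ there are $V$ and $N$ such that $\wt H_*(V_\delta)\to\wt H_*(U_{\delta^{1/N}})$ is zero for all small $\delta$.
\item For every $U$ there are $V$ and $N$ such that, for all small $\delta$, every cycle $z$ in $V_\delta$ bounds a chain in $U_{\delta^{1/N}}$ of mass at most $\delta^{-N}\M(z)$.
\end{enumerate}
\end{theorem*}

In four variables none of (ii), (iii), (iv) is equivalent to (i).

\begin{theorem*}[\ref{thm:twist}, \ref{thm:invisible}]
There are smooth functions $f_0,f_1$ on $\R^4$ which differ by a homeomorphism of $\R^4$, such that $f_0$ cuts out an \ala{} derived manifold, while for $f_1$ the stalk at the origin is $\R\oplus\R^2[-1]$. There is also an \ala{} derived manifold in $\R^4$ for which (iii) and (iv) fail.
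\end{theorem*}

\subsubsection{Underlying spaces}
\begin{theorem*}[\ref{thm:spaces}]
If $X$ is \ala, then $X(\R)$ is cohomologically locally connected over $\R$. If $X(\R)$ is compact and locally contractible, then $X$ admits a closed immersion into an \ala{} derived manifold with the same underlying space.
\end{theorem*}

We do not close the gap between the two hypotheses in this last theorem; see Question \ref{q:clc}.

\subsection{Where do the methods come from?}
The division arguments in Section \ref{sec:model} use multipliers in the sense of Tougeron \cite[\S IV.4]{To}. The left side of (Fill) is a rescaled flat norm of Whitney and Federer--Fleming, and its duality with forms is classical \cite[\S4.1]{F}. Extracting an estimate from a Poincar\'e lemma by Baire's theorem is a standard device for overdetermined systems; see \cite{AFN}. Lemma \ref{lem:grid} is a form of the total unimodularity used by Dey--Hirani--Krishnamoorthy \cite{DHK}. Section \ref{sec:four} uses the relation between weighted cohomology of a periodic end and eigenvalues of the covering translation, as in Miller \cite{Mi} and Mrowka--Ruberman--Saveliev \cite{MRS}.

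\subsection{Contents}
Section \ref{sec:model} identifies $\cdR_X$ with a quotient of the ordinary de Rham complex. Section \ref{sec:criterion} proves the criterion. Section \ref{sec:three} treats at most three variables, and Section \ref{sec:four} gives the examples in four variables. Section \ref{sec:spaces} concerns underlying spaces.

\subsection{Apparatus and conventions}
\subsubsection{}
Derived manifolds and $\cdR$ are as in \cite[Definition 2.4, Construction 4.1]{T}. We forget the Hodge filtration after completing. The only result of that paper which we use is that a morphism inducing an isomorphism on $\pi_0\CI$ induces an equivalence on $\cdR$ \cite[Proposition 4.9]{T}. We do not consider the $\CI$-de Rham stack.

\subsubsection{}
Neighbourhoods are open and bounded, and (co)homology has real coefficients. A \emph{chain} in an open set $W$ is a real normal current with compact support in $W$. That is, both $a$ and $\pd a$ have finite mass, where $\M(a)=\sup\{a(\omega):|\omega|\le1\}$.

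In stating the Poincar\'e lemma we use augmented complexes. A $(-1)$-form is a real number, whose differential is the corresponding constant function. The boundary of a $0$-chain $a$ is the number $a(1)$, of mass $|a(1)|$. A \emph{cycle} is a chain with zero boundary.

\part{The Poincar\'e lemma for derived manifolds}

\section{A model for derived de Rham cohomology}\label{sec:model}
In this section, we show that the derived completion of $\CI(\R^n)$ along a finitely generated ideal is always the classical one, and deduce a model for $\cdR_X$.

\subsection{Forms decaying with a gauge}
\begin{definition}
A \emph{gauge} is a locally Lipschitz function $\rho\colon\R^n\to[0,\infty)$. We put $W_\delta=W\cap\{\rho<\delta\}$. Let $\J^p_\rho(W)$ consist of the smooth $p$-forms $\omega$ on $W$ such that $|\omega|\le C_{L,m}\rho^m$ on every compact $L\subset W$, for every $m\ge1$. Put
\[
\Q_\rho^\bullet=\Omega^\bullet/\J_\rho^\bullet .
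\]
For a smooth map $f$ we write $\J_f$ and $\Q_f$ when $\rho=|f|$.
\end{definition}

These sheaves are fine, and $\Q_\rho$ is supported on $\rho^{-1}(0)$. The space $\J^p_\rho(W)$ is Fr\'echet for the $C^l$-seminorms on compact sets together with the best constants $C_{L,m}$. For $\rho=\dist(\cdot,Z)$, Taylor's formula shows that $\Q_\rho$ is the Whitney--de Rham complex of $Z$.

\begin{lemma}\label{lem:J}
The following statements hold.
\begin{enumerate}
\item $\J_\rho$ is stable under partial derivatives. In particular, it is a subcomplex.
\item Let $h\in\J^0_\rho(W)$. Let $v$ be smooth on $W\cap\{\rho>0\}$, with each derivative bounded, locally on $W$, by a constant times a power of $1/\rho$. Then $vh$, extended by zero, belongs to $\J_\rho^0(W)$.
\item For smooth maps $f,g$ we have $\J_{(f,g)}=\J_f+\J_g$. For gauges $\rho,\rho'$ we have $\J_\rho\cap\J_{\rho'}=\J_{\rho\rho'}$.
\item If $I=(f_1,\dots,f_k)\subseteq\CI(W)$, then $\J^0_f(W)=\bigcap_mI^m$.
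\end{enumerate}
\end{lemma}
\begin{proof}
(i) On a ball $B$ with centre $y$ and radius $r$, Taylor's formula and the equivalence of norms on polynomials of degree at most $m$ give
\[
|\nabla h(y)|\le C_m\Bigl(r^{-1}\sup_B|h|+r^m\|h\|_{C^{m+1}(B)}\Bigr).
\]
When $\rho(y)$ is small and positive, take $r=\rho(y)$. Then $\rho\le Cr$ on $B$, so the right side is $O(r^m)$. When $\rho(y)=0$, the function $h$ vanishes to second order at $y$.

(ii) By (i), every derivative of $vh$ is $O(\rho^m)$ for all $m$. It therefore vanishes faster than any power of the distance to $\rho^{-1}(0)$, so the extension by zero is smooth.

(iii) Let $\psi$ be smooth, equal to $0$ on $[0,1/3]$ and to $1$ on $[2/3,1]$. Put $v=\psi(|f|^2/(|f|^2+|g|^2))$. For $h\in\J_{(f,g)}$, part (ii) shows that $vh\in\J_f$ and $(1-v)h\in\J_g$. The opposite inclusion is clear. The second assertion follows from the local inequalities $\min(\rho,\rho')^2\le\rho\rho'\le C\min(\rho,\rho')$.

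(iv) An element of $\J_f^0(W)$ is divisible by every $|f|^{2m}$, by (ii). The converse is clear.
\end{proof}

\subsection{Derived and classical completion}
Let $A=\CI(W)$ and $I=(f_1,\dots,f_k)$. The derived $I$-completion of $A$ is the Koszul complex of $A[[y_1,\dots,y_k]]$ on the elements $y_i-f_i$.

\begin{proposition}\label{prop:regular}
The elements $y_i-f_i$ form a regular sequence (we allow the quotient to be zero), and
\[
A/\J^0_f(W)\xrightarrow{\ \sim\ }A[[y]]/(y-f)\xrightarrow{\ \sim\ }\lim_mA/I^m .
\]
\end{proposition}
\begin{proof}
Fix $i$. Put $g=f_i$ and $\rho'=|(f_1,\dots,f_{i-1})|$, with $\rho'=0$ if $i=1$. Let $J'=\J^0_{\rho'}(W)$ and $J=\J^0_{(f_1,\dots,f_i)}(W)$. We claim that $y-g$ is a non-zero-divisor on $(A/J')[[y]]$, and that $A$ maps onto its cokernel with kernel $J$. Regularity and the first isomorphism follow from the claim by induction on $i$, applied coefficientwise in the remaining variables.

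By Borel's lemma, any element of $A[[y]]$ is the Taylor series along $y=0$ of some $F\in\CI(W\times\R)$. By Hadamard's lemma, $F(x,y)-F(x,g(x))$ is divisible by $y-g(x)$. Hence $A$ maps onto the cokernel.

Suppose that $b\in A$ and $b\equiv(y-g)\sum_lb_ly^l$ modulo $J'[[y]]$. This means
\[
b+gb_0\in J',\qquad b_{l-1}-gb_l\in J'\quad(l\ge1).
\]
Thus $b$ and all $b_l$ belong to $\bigcap_m(g^mA+J')\subseteq J$. In particular, the kernel is contained in $J$.

If $b=0$, then also $gb_0\in J'$. Where $|g|\le\rho'$, the relation $b_0\in J$ gives $|b_0|\le C\rho'^m$ locally. Where $|g|>\rho'$, we have $|b_0|\le C\rho'^{m+1}/|g|\le C\rho'^m$. So $b_0\in J'$, and inductively all $b_l\in J'$. Hence $y-g$ is a non-zero-divisor.

By Lemma \ref{lem:J}, an element of $J$ is congruent modulo $J'$ to some $b\in\J^0_g(W)$, and $b=-(y-g)\sum_l(b/g^{l+1})y^l$. So the kernel is all of $J$, and the claim is proved.

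Finally, substitution $y\mapsto f$ maps $A[[y]]$ onto $\lim A/I^m$. The composite of the two maps in the statement is injective by Lemma \ref{lem:J}(iv).
\end{proof}

\begin{theorem}\label{thm:model}
If $X$ is cut out by $f$, then $\cdR_X\simeq\Q_f$ as sheaves of differential graded $\R$-algebras on $X(\R)$.
\end{theorem}
\begin{proof}
By \cite[Proposition 4.9]{T} we may take $X$ to be the derived zero locus of $f$. Over an open set $W$ its algebra of functions is $\CI(W)[\xi_1,\dots,\xi_k]$, where $\xi_i$ has degree $-1$ and differential $f_i$. Put $y_i=-d\xi_i$. The Hodge completed de Rham algebra is then
\[
\Omega^\bullet(W)[[y]][\xi],\qquad D\xi_i=f_i-y_i,\qquad Dy_i=df_i .
\]
The substitution $\xi\mapsto0$, $y\mapsto f$ is a morphism of differential graded algebras to $\lim_m\Omega^\bullet(W)/I^m\Omega^\bullet(W)=\Q_f(W)$. It is natural in $W$. Filter both sides by the degree in $\Omega^\bullet(W)$. This filtration is finite. On the graded pieces the map is a quasi-isomorphism by Proposition \ref{prop:regular}.
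\end{proof}

\begin{remark}
If $I$ is a \L ojasiewicz ideal with zero set $Z$, then $\J_f=\J_{\dist(\cdot,Z)}$. If $Z$ is also subanalytic, then $X$ is \ala{} by \cite{BP}. So the assumption of a principal ideal or a regular sequence in \cite[Theorem 5.12]{T} can be dropped.
\end{remark}

\section{The filling criterion}\label{sec:criterion}
In this section, we fix a gauge $\rho$ and a point $x$ with $\rho(x)=0$. We call $\rho$ \emph{acyclic at $x$} if $\R\to\Q_{\rho,x}$ is a quasi-isomorphism. Equivalently, $\J_{\rho,x}$ is exact. Explicitly, every germ $\omega$ with $d\omega\in\J_\rho$ has the form $d\eta+\tau$ with $\tau\in\J_\rho$.

\subsection{Three conditions on sublevel sets}
\begin{definition}\label{def:conditions}
Each of the following conditions at $x$ asks that every neighbourhood $U$ of $x$ contain a neighbourhood $V$ of $x$ with the stated property.
\begin{itemize}[leftmargin=4em]
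\item[(Top)] There is $N$ such that $\wt H_*(V_\delta)\to\wt H_*(U_{\delta^{1/N}})$ is zero for all small $\delta>0$.
\item[(Iso)] There is $N$ such that, for all small $\delta$, every cycle $z$ in $V_\delta$ bounds a chain in $U_{\delta^{1/N}}$ of mass at most $\delta^{-N}\M(z)$.
\item[(Fill)] There is $K$ such that for every $m$ there are $N$ and $\delta_0>0$ with the following property. For $0<\delta<\delta_0$ and every chain $a$ in $V_\delta$, there is a chain $c$ in $U_{\delta^{1/N}}$ with
\begin{equation}\label{eq:fill}
\M(a-\pd c)+\delta^m\M(c)\le\delta^{-K}\bigl(\M(\pd a)+\delta^m\M(a)\bigr).
\end{equation}
\end{itemize}
Here $K$, $m$ and $N$ are positive integers.
\end{definition}

\begin{proposition}\label{prop:iso}
Condition (Iso) implies both (Top) and (Fill).
\end{proposition}
\begin{proof}
A polyhedral cycle which bounds a current pairs to zero with all closed forms, so it is null-homologous. This gives (Top).

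For (Fill), let $(V',N')$ be given by (Iso) for $U$, and $(V,N)$ for $V'$. Let $a$ be a chain in $V_\delta$. There is a chain $b$ in $V'_{\delta^{1/N}}$ with $\pd b=\pd a$ and $\M(b)\le\delta^{-N}\M(\pd a)$. For a $0$-chain, take $b=a(1)[x]$. Then $a-b=\pd c$ for a chain $c$ in $U_{\delta^{1/(NN')}}$ with $\M(c)\le\delta^{-N'}(\M(a)+\M(b))$. This gives \eqref{eq:fill} with $K=N+N'+1$.
\end{proof}

\begin{theorem}\label{thm:criterion}
A gauge is acyclic at $x$ if and only if it satisfies (Fill) at $x$. In that case (Fill) holds with $K=1$.
\end{theorem}

We record the consequences before giving the proof.

\begin{corollary}\label{cor:deRham}
For a derived manifold $X$ cut out by $f$, the following are equivalent.
\begin{enumerate}
\item For every open $W\subseteq X(\R)$, the map $H^*(W,\underline\R)\to H^*(W,\cdR_X)$ is an isomorphism.
\item $X$ is \ala.
\item The gauge $|f|$ satisfies (Fill) at every zero.
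\end{enumerate}
Similarly, the Whitney--de Rham complex of a non-empty closed set $Z\subseteq\R^n$ resolves the constant sheaf if and only if $\dist(\cdot,Z)$ satisfies (Fill) at every point of $Z$.
\end{corollary}
\begin{proof}
By Theorem \ref{thm:model}, we may replace $\cdR_X$ by the bounded complex of fine sheaves $\Q_f$. So (ii) implies (i), and the converse follows by passing to stalks. The rest is Theorem \ref{thm:criterion}.
\end{proof}

\begin{example}\label{ex:star}
Suppose that near $x$, in some coordinates, $\rho$ is non-decreasing along rays from $x$. Coning a cycle to $x$ proves (Iso). Hence $\rho$ is acyclic at $x$.
\end{example}

\subsection{Smoothing and duality}
\begin{construction}
Fix a smooth probability density $\kappa$ supported in the unit ball. For $r>0$ put
\[
S_r\omega(y)=\int\kappa(v)\,\omega(y+rv)\,dv,\qquad
R_r\omega(y)=-\int\kappa(v)\int_0^1\iota_{rv}\omega(y+trv)\,dt\,dv .
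\]
The operator $S_r$ commutes with $d$, and Cartan's formula gives
\begin{equation}\label{eq:homotopy}
\omega=S_r\omega+dR_r\omega+R_rd\omega .
\end{equation}
Moreover,
\begin{equation}\label{eq:smoothing}
\|S_r\omega\|_{C^l}\le C_lr^{-l}\|\omega\|_{L^\infty},\qquad\|R_r\omega\|_{C^l}\le r\|\omega\|_{C^l}.
\end{equation}
Here the norms on the left are taken on any set, and those on the right on its $r$-neighbourhood.

Let $\chi_\ve$ be obtained by applying $S_{\ve^2}$ to the indicator function of $\{\rho<3\ve/8\}$. On a fixed bounded set, and for small $\ve$, it equals $1$ where $\rho\le\ve/4$ and $0$ where $\rho\ge\ve/2$. It satisfies $\|\chi_\ve\|_{C^l}\le C_l\ve^{-2l}$.
\end{construction}

\begin{lemma}\label{lem:dual}
Let $\lambda>0$ and $A\ge0$.
\begin{enumerate}
\item Let $L$ be compact and let $a$ be a chain. Suppose that $|a(\omega)|\le A$ for every smooth form with $|\omega|\le1$ and $|d\omega|\le\lambda$ on $L$. Then some chain $c$ supported in $L$ satisfies $\M(a-\pd c)+\lambda\M(c)\le A$.
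\item Let $\omega$ be a smooth form on an open set $O$. Suppose that $|a(\omega)|\le A(\M(\pd a)+\lambda\M(a))$ for every chain $a$ in $O$. Then $\omega=d\eta+\tau$ as distributions on $O$, with measurable forms satisfying $|\eta|\le A$ and $|\tau|\le\lambda A$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) Give pairs of continuous forms on $L$ the norm $\max(\sup|\omega|,\lambda^{-1}\sup|\theta|)$. The functional $(\omega,d\omega)\mapsto a(\omega)$ is well defined on a subspace and has norm at most $A$. The Hahn--Banach and Riesz theorems give currents $b,c$ supported in $L$ with $a=b+\pd c$ and $\M(b)+\lambda\M(c)\le A$. The current $c$ is normal because $\pd c=a-b$.

(ii) Consider chains given by smooth compactly supported multivector fields. For these, mass is the $L^1$-norm. Extend the functional $(\pd a,a)\mapsto a(\omega)$ to $L^1\oplus L^1$, with the second norm multiplied by $\lambda$. The extension is represented by a pair $(\eta,\tau)\in L^\infty\oplus L^\infty$ with the required bounds. In degree zero the first summand is $\R$.
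\end{proof}

\subsection{Necessity}
We first make the Poincar\'e lemma uniform. We write $\J$ for $\J_\rho$ and use the convention $0/0=0$.

\begin{lemma}\label{lem:baire}
Let $\rho$ be acyclic at $x$. Every neighbourhood $U$ of $x$ contains a ball $V$ about $x$ with the following properties.
\begin{enumerate}
\item Every form $\omega$ on $U$ with $d\omega\in\J(U)$ can be written on $V$ as $d\eta+\tau$, with $\tau\in\J(V)$.
\item For every $m$ there are $k$ and $C$ such that, if in addition $\|\omega\|_{C^k(U)}+\sup_U|d\omega|/\rho^k\le t$ for some $t>0$, one can arrange
\[
\|\eta\|_{C^m(V)}+\sup_V|\tau|/\rho^m\le Ct .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
It suffices to treat one degree $p$, since both properties survive shrinking $V$. Let $E$ be the space of $\omega\in\Omega^p(U)$ with $d\omega\in\J^{p+1}(U)$. It is a closed subspace of $\Omega^p(U)\times\J^{p+1}(U)$, and hence is Fr\'echet. For balls $V^j\subseteq U$ shrinking to $x$, consider the Fr\'echet spaces
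\[
E_j=\{(\omega,\eta,\tau)\in E\times\Omega^{p-1}(V^j)\times\J^p(V^j):\ \omega=d\eta+\tau\text{ on }V^j\}.
\]
By hypothesis their images cover $E$. By Baire's theorem, one of the images is not meagre. By Banach's open mapping theorem, the corresponding map $E_j\to E$ is surjective and open. Take a ball $V\Subset V^j$. Then surjectivity gives (i), and openness gives (ii).
\end{proof}

\begin{proof}[Proof of necessity in Theorem \ref{thm:criterion}]
Choose neighbourhoods $U^0\Subset U'\Subset U$ of $x$. Lemma \ref{lem:baire} applied to $U^0$ gives a ball $U^1$, and applied to $U^1$ it gives a ball $V$. Fix $m$. Let $k_1$ be the exponent for $(U^1,V,m)$, and let $k_0$ be the exponent for $(U^0,U^1,k_1)$.

Let $0<\delta\le\ve/4$, and put
\[
\lambda=\delta^m,\qquad L=\overline{U'}\cap\{\rho\le3\ve/4\}\subset U_\ve .
\]
Consider a smooth form $\omega$ with $|\omega|\le1$ and $|d\omega|\le\lambda$ on $L$. In this proof, $\lesssim$ denotes an inequality up to a fixed power of $1/\ve$, valid for small $\ve$, uniformly in $\omega$ and $\delta$.

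Put $\omega'=S_{\ve^2}\omega$ and $\chi=\chi_\ve$. On $U^0\cap\{\rho\le\ve/2\}$, the estimates \eqref{eq:smoothing} give $\|\omega'\|_{C^l}\lesssim1$ and $\|d\omega'\|_{C^l}\lesssim\lambda$ for each $l$. The differential of $\alpha=\chi\,d\omega'$ vanishes on $U^0_{\ve/4}$. Hence $d\alpha\in\J(U^0)$, and
\[
\|\alpha\|_{C^{k_0}(U^0)}+\sup_{U^0}|d\alpha|/\rho^{k_0}\lesssim\lambda .
\]
By Lemma \ref{lem:baire}, on $U^1$ we have
\[
\alpha=d\eta+\tau,\qquad\tau\in\J(U^1),\qquad\|\eta\|_{C^{k_1}}+\sup|\tau|/\rho^{k_1}\lesssim\lambda .
\]

Next put $\beta=\chi\omega'-\eta$. Then $d\beta=d\chi\wedge\omega'+\tau$ lies in $\J(U^1)$, and $\|\beta\|_{C^{k_1}}+\sup|d\beta|/\rho^{k_1}\lesssim1$. Applying the lemma again, we get on $V$
\[
\beta=d\xi+\sigma,\qquad|\xi|\lesssim1,\qquad|\sigma|\lesssim\rho^m .
\]
On $V_\delta$ we have $\chi=1$. There \eqref{eq:homotopy} gives
\[
\omega=d(\xi+R_{\ve^2}\omega)+(\eta+\sigma+R_{\ve^2}d\omega).
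\]
The first bracket is $\lesssim1$ and the second is $\lesssim\lambda$. So there is $N\ge2$ such that every chain $a$ in $V_\delta$ satisfies
\[
|a(\omega)|\le\ve^{-N}\bigl(\M(\pd a)+\lambda\M(a)\bigr).
\]
Take $\ve=\delta^{1/N}$. Lemma \ref{lem:dual}(i) gives \eqref{eq:fill} with $K=1$.
\end{proof}

\subsection{Sufficiency}
We use (Fill) twice: once to find a primitive at each scale, and once to glue these primitives.

\begin{definition}
Let $\delta_j\to0$ be positive, and let $\omega_j$ be smooth forms, each on its own open set. The sequence is \emph{moderate} for $(\delta_j)$ if $\sup|\omega_j|=O(\delta_j^{-A})$ for some $A$. It is \emph{negligible} if $\|\omega_j\|_{C^l}=O(\delta_j^m)$ as $j\to\infty$, for all $l$ and $m$.
\end{definition}

\begin{lemma}\label{lem:scales}
Assume (Fill). Every neighbourhood $U$ of $x$ contains a neighbourhood $V$ with the following property. Let $\delta_j\to0$ and $N_j\to\infty$. Let $\omega_j$ be smooth $p$-forms on $U_{\delta_j^{1/N_j}}$, where $p\ge0$. Suppose that $(\omega_j)$ is moderate and $(d\omega_j)$ is negligible for $(\delta_j)$. Then for large $j$
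\[
\omega_j=d\eta_j+\tau_j\quad\text{on }V_{\delta_j/2},
\]
with $(\eta_j)$ moderate and $(\tau_j)$ negligible for $(\delta_j)$.
\end{lemma}
\begin{proof}
Let $V'$ and $K$ be given by (Fill), and take $V\Subset V'$. After multiplying by a fixed power of $\delta_j$, we may assume $|\omega_j|\le1$. For each fixed $m$, the inequalities
\[
N_j\ge N(m),\qquad\delta_j<\delta_0(m),\qquad|d\omega_j|\le\delta_j^m
\]
hold for large $j$. Hence they hold for large $j$ with $m=m_j$, for some sequence $m_j\to\infty$.

Let $a$ be a chain in $V'_{\delta_j}$, and take $c$ as in \eqref{eq:fill}. Then
\[
|a(\omega_j)|\le|(a-\pd c)(\omega_j)|+|c(d\omega_j)|\le\delta_j^{-K}\bigl(\M(\pd a)+\delta_j^{m_j}\M(a)\bigr).
\]
By Lemma \ref{lem:dual}(ii), $\omega_j=d\eta'_j+\tau'_j$ on $V'_{\delta_j}$, with $|\eta_j'|\le\delta_j^{-K}$ and $|\tau'_j|\le\delta_j^{m_j-K}$. With $r=\delta_j^2$, put
\[
\eta_j=S_r\eta_j'+R_r\omega_j,\qquad\tau_j=S_r\tau_j'+R_rd\omega_j .
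\]
For large $j$ these forms are defined and smooth on $V_{\delta_j/2}$. They have the required properties by \eqref{eq:homotopy} and \eqref{eq:smoothing}.
\end{proof}

\begin{proof}[Proof of sufficiency in Theorem \ref{thm:criterion}]
Let $\omega$ be a $p$-form defined near the closure of a neighbourhood $U$ of $x$, with $d\omega\in\J$.

\emph{Step 1: primitives at each scale.} By Lemma \ref{lem:J}(i), $\|d\omega\|_{C^l(U_t)}=O(t^m)$ for all $l,m$. Thus, for each fixed $N$, the $C^N$-norm of $d\omega$ on $U_{2^{-j/N}}$ is at most $2^{-jN}$ for large $j$. Letting $N$ tend to infinity slowly with $j$, we may apply Lemma \ref{lem:scales} to the restrictions of $\omega$. We obtain
\[
\omega=d\eta_j+\tau_j\quad\text{on }V_{2^{-j-1}},
\]
with $(\eta_j)$ moderate and $(\tau_j)$ negligible for $(2^{-j})$.

If $p=0$, then $\omega-\omega(x)=\tau_j-\tau_j(x)$ on $V_{2^{-j-1}}$. So $\omega-\omega(x)\in\J(V)$, and we are done. Assume from now on that $p\ge1$.

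\emph{Step 2: comparing consecutive scales.} Put $\ve_j=2^{-j-2}$. On $V_{\ve_j}$ we have $d(\eta_{j+1}-\eta_j)=\tau_j-\tau_{j+1}$. Choose a non-decreasing sequence of positive integers $N_j\to\infty$ so slowly that $(\tau_j)$ and $(\tau_{j+1})$ are still negligible for $\delta_j=\ve_j^{N_j}$. Note that $\delta_{j+1}\le\delta_j/2$.

Apply Lemma \ref{lem:scales} to the neighbourhood $V$ and the forms $\eta_{j+1}-\eta_j$. It gives a neighbourhood $W$ and, for $j\ge j_0$, forms $\sigma_j$ on $W_{\delta_j/2}$ which are negligible for $(\delta_j)$ and satisfy
\[
d\sigma_j=\tau_j-\tau_{j+1}.
\]

\emph{Step 3: gluing.} Put $\chi_j=\chi_{\delta_j/2}$. The forms $\chi_j\sigma_j$ extend by zero to $W$ and are negligible. Hence $\sigma=\sum_{j\ge j_0}\chi_j\sigma_j$ is smooth on $W$.

Let $y\in W$ with $0<\rho(y)<\delta_{j_0}/8$, and let $i$ be the first index with $\delta_i/8\le\rho(y)$. For $j<i$ we have $\chi_j=1$ near $y$. Therefore, at $y$,
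\[
\tau_{j_0}-d\sigma=\tau_i-\sum_{j\ge i}d(\chi_j\sigma_j).
\]
For every $m$, the right side is $O(\sum_{j\ge i}\delta_j^m)=O(\rho(y)^m)$. If $\rho(y)=0$, the same telescoping gives $(\tau_{j_0}-d\sigma)(y)=\lim_i\tau_i(y)=0$. Thus $\omega-d(\eta_{j_0}+\sigma)=\tau_{j_0}-d\sigma$ belongs to $\J$ near $x$.
\end{proof}

\part{Topological forms of the criterion}

\section{The de Rham theorem in at most three variables}\label{sec:three}
In this section, we show that for $n\le3$ the mass estimates follow from the homology of the sublevel sets.

\begin{theorem}\label{thm:three}
Let $\rho$ be a gauge on $\R^n$ with $n\le3$, and let $\rho(x)=0$. Then acyclicity at $x$, (Top), (Iso) and (Fill) are all equivalent. If they fail, then $H^*(\Q_{\rho,x})$ has dimension $2^{\aleph_0}$.
\end{theorem}

By Proposition \ref{prop:iso} and Theorem \ref{thm:criterion}, the theorem follows from Propositions \ref{prop:top_iso} and \ref{prop:large} below.

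\subsection{Chains in a cubical grid}
\begin{lemma}\label{lem:grid}
Let $Q\subset\R^n$ be a cube, subdivided into a regular grid with $\nu$ cells in total. Let $L$ be a subcomplex. Write $\|\cdot\|$ for the $\ell^1$-norm on cellular chains.
\begin{enumerate}
\item Let $p\in\{0,n-2,n-1\}$. A cellular $p$-cycle $P$ which bounds in $L$ bounds a chain of $L$ of norm at most $C_n\nu^2\|P\|$.
\item Let $p\in\{0,1,n-1\}$. The cellular $p$-cycles of $L$ are spanned by those with coefficients in $\{0,\pm1\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) For $p=0$, use paths in a spanning forest of $L$. Let $p>0$. Sweeping $P$ to a corner of $Q$ along successive coordinate directions gives a chain $c_0$ of $Q$ with $\pd c_0=P$ and $\|c_0\|\le n\nu\|P\|$. Let $c$ be a chain of $L$ with $\pd c=P$. If $p=n-1$, then $c=c_0$, since there are no non-zero $n$-cycles.

If $p=n-2$, then $c=c_0+\pd v$. We view the $n$-chain $v$ as a function on the $n$-cubes which is zero on the exterior of $Q$. Form the graph whose vertices are the $n$-cubes and the exterior, and whose edges are the $(n-1)$-faces not in $L$. Across an edge $e$, the function $v$ jumps by $\pm c_0(e)$.

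Subtract a constant from $v$ on each component of this graph, so that the result $v'$ vanishes somewhere on each component and still vanishes on the exterior. Then $|v'|\le\|c_0\|$ everywhere. The jumps across edges are unchanged, so $c_0+\pd v'$ is a chain of $L$. Its boundary is $P$, and its norm is at most $(1+2n\nu)\|c_0\|$.

(ii) For $p=0$ take differences of vertices, and for $p=1$ take simple loops. An $(n-1)$-cycle $P$ equals $\pd v$ for an $n$-chain $v$ of $Q$. It is a linear combination of the boundaries of the sets $\{v=t\}$ with $t\ne0$, and these boundaries lie in the support of $P$.
\end{proof}

For $n\le3$, each part of the lemma covers every $p\le n-1$.

\begin{proposition}\label{prop:top_iso}
For $n\le3$, (Top) implies (Iso).
\end{proposition}
\begin{proof}
We use the deformation theorem \cite[4.2.9]{F} in the following form. Given a cycle $z$ and a cubical grid of side $h$, there are a cellular cycle $P$ and a chain $b$, both supported within $C_nh$ of the support of $z$, such that
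\[
z=P+\pd b,\qquad\M(P)\le C_n\M(z),\qquad\M(b)\le C_nh\,\M(z).
\]

Take $U'\Subset U$. Let $V'$ and $N$ be given by (Top) for $U'$, and take $V\Subset V'$. For a cycle $z$ in $V_\delta$, use $h=\delta^2$. For small $\delta$, both $P$ and $b$ lie in $V'_{2\delta}$. By (Top), $P$ bounds in the union $L$ of the closed grid cubes meeting $U'_{(2\delta)^{1/N}}$. For small $\delta$ we have $L\subset U_{\delta^{1/(2N)}}$. Apply Lemma \ref{lem:grid}(i) with $\nu=O(\delta^{-2n})$. The mass of a cellular $p$-chain is $h^p$ times its norm, so $z$ has a filling in $U_{\delta^{1/(2N)}}$ of mass at most $C\delta^{-4n}\M(z)$.
\end{proof}

\subsection{Cohomology classes from linking numbers}
\begin{proposition}\label{prop:large}
If $n\le3$ and (Top) fails at $x$, then $H^*(\Q_{\rho,x})$ has dimension $2^{\aleph_0}$.
\end{proposition}
\begin{proof}
The stalk has cardinality $2^{\aleph_0}$, so we need only the lower bound. Let $U$ be a neighbourhood for which (Top) fails, and fix a ball $U'\Subset U$ about $x$.

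\emph{Step 1: one scale.} Let $B\subseteq U'$ be a ball about $x$, and let $N\ge2$. We claim that for some arbitrarily small $\ve$, with $\delta=\ve^N$, there are a cycle $z$ in $B_{2\delta}$ and a form $\omega$ on $U'$ such that
\begin{equation}\label{eq:link}
\M(z)\le C\delta^{-2n},\qquad|z(\omega)|\ge1,\qquad\|\omega\|_{C^l}\le C_l\ve^{-4n-2l},\qquad d\omega=0\text{ on }U'_{\ve/4}.
\end{equation}
The constants do not depend on $B$, $N$ or $\ve$.

Take a neighbourhood $V\Subset B$ of $x$, and a small $\ve$ for which $\wt H_p(V_\delta)\to\wt H_p(U_\ve)$ is non-zero for some $p$. The union $L$ of the closed grid cubes of side $\delta^2$ which meet $V_\delta$ lies in $B_{2\delta}\subseteq U'_{\ve/4}$. By Lemma \ref{lem:grid}(ii), some cycle $z$ of $L$ with coefficients in $\{0,\pm1\}$ is non-zero in $\wt H_p(U_\ve)$. It has the required mass.

Now take a cube $Q$ of bounded size, containing $\overline U$ in its interior, with a grid of side $\ve^2$. Let $L'$ be the union of its closed $n$-cubes which are not contained in $U_\ve$. For small $\ve$, the distance from $L'$ to $U'\cap\{\rho\le\ve/2\}$ is at least $\ve^2$. The complement of $L'$ is the disjoint union of the open sets $\R^n\setminus Q$ and $Q\setminus L'$. The latter contains $z$ and lies in $U_\ve$. So $z$ is non-zero in $\wt H_p(\R^n\setminus L')$.

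By Alexander duality, $z$ has non-zero linking number with a class in $H_{n-1-p}(L')$. By Lemma \ref{lem:grid}(ii), we may represent such a class by a cellular chain $z'$ with coefficients in $\{0,\pm1\}$. If $p=n-1$, it is a single vertex. The Gauss linking integral over $z'$ is a closed $p$-form $\alpha$ on $\R^n\setminus L'$, and $z(\alpha)$ is a non-zero integer. Its derivatives satisfy
\[
|\nabla^l\alpha|\le C_l\,\M(z')\dist(\cdot,L')^{-(n-1)-l},\qquad\M(z')\le C\ve^{-2n}.
\]
Thus $\omega=\chi_\ve\alpha$ satisfies \eqref{eq:link}.

\emph{Step 2: summing over scales.} For $j>4n$, choose $(\ve_j,\delta_j,z_j,\omega_j)$ inductively by Step 1 with $N=j$. Use balls $B^j$ shrinking to $x$, and require
\[
B^{j+1}\subseteq U'_{\ve_j/4},\qquad\ve_{j+1}\le\delta_j^{2n+2}.
\]
Keep an infinite set of indices on which the degree $p$ is constant. For a bounded sequence $t=(t_j)$, put
\[
\omega_t=\sum_jt_j\delta_j\omega_j .
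\]
Since $\delta_j=\ve_j^j$, the series converges in every $C^l$-norm. Moreover,
\[
|\delta_jd\omega_j|\le C\ve_j^{j-4n-2}(4\rho/\ve_j)^m
\]
for every $m$. Hence $d\omega_t\in\J_\rho(U')$, and $\omega_t$ defines a class in $H^p(\Q_{\rho,x})$.

For $i<j$, the form $\omega_i$ is closed on the ball $B^j$, so $z_j(\omega_i)=0$. The terms with $i>j$ contribute $O(\delta_j^{-2n}\ve_{j+1})$ to $z_j(\omega_t)$. Therefore
\[
z_j(\omega_t)=t_j\delta_j\,z_j(\omega_j)+O(\delta_j^2).
\]
Suppose that $\omega_t=d\eta+\tau$ near $x$ with $\tau\in\J_\rho$. Then $z_j(\omega_t)=z_j(\tau)=O(\delta_j^2)$, so $t_j\to0$. Thus $\ell^\infty/c_0$ is a subquotient of $H^p(\Q_{\rho,x})$, and it has dimension $2^{\aleph_0}$.
\end{proof}

\begin{corollary}\label{cor:homeo}
Let $n\le3$, and let $f,g$ be smooth maps with $|f|=|g|\circ h$ for a homeomorphism $h$ of $\R^n$. Then $f$ cuts out an \ala{} derived manifold if and only if $g$ does.
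\end{corollary}
\begin{proof}
Condition (Top) is invariant under homeomorphisms.
\end{proof}

\begin{example}
The function $f(x)=e^{-1/|x|}\sin^2(1/x)+e^{-1/x^2}$ vanishes only at the origin. Its value at $1/(k\pi)$ is $e^{-k^2\pi^2}$. Between that point and the origin it exceeds $e^{-(k+1)\pi}$. Hence (Top) fails, and this one-point derived manifold has de Rham cohomology of dimension $2^{\aleph_0}$.
\end{example}

\section{Counterexamples in four variables}\label{sec:four}
In this section, we show that for $n=4$ condition (Top) is neither sufficient nor necessary. Both examples come from twisting a cone on $S^3$ by the monodromy of a fibred knot.

\subsection{Twisted cones}
\begin{construction}
The figure-eight knot $\mathsf K\subset S^3$ is fibred, with fibre a punctured torus \cite[Chapter 10]{R}. The monodromy acts on the first homology of the fibre with characteristic polynomial $t^2-3t+1$. Denote the roots by $\lambda>1$ and $\lambda^{-1}$.

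Choose a tube $\mathsf K\times\{|\zeta|\le1\}$ on which the fibration is $\zeta/|\zeta|$. Multiply the fibration by a non-decreasing smooth function of $|\zeta|$ which equals $|\zeta|$ for $|\zeta|\le1/2$ and equals $1$ near $|\zeta|=1$ and outside the tube. We obtain a smooth map $w\colon S^3\to\mathbb C$ with zero set $\mathsf K$. Lift the rotation field of the circle to a vector field which rotates $\zeta$ on the tube. Its flow $\phi_s$ satisfies
\[
w\circ\phi_s=e^{2\pi is}w .
\]
The map $\phi_1$ preserves each fibre and acts on it as the monodromy.

Each of the sets $O_\pm=\{\pm\im w>0\}$ is the product of a fibre with an interval. By Poincar\'e duality, the non-zero compactly supported cohomology groups are
\begin{equation}\label{eq:Hc}
H^2_c(O_\pm)=\R^2,\qquad H^3_c(O_\pm)=\R .
\end{equation}
The map $\phi_1^*$ has eigenvalues $\lambda,\lambda^{-1}$ on the first group and is the identity on the second.
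\end{construction}

We use the coordinates $\theta=x/|x|$ and $s=|x|^{-2}$ on $\R^4\setminus0$. The origin corresponds to $s=\infty$.

\begin{definition}
A smooth function $G$ on $S^3$ is \emph{admissible} if $G\circ\phi_1=G$ and, near each of its zeros, $G$ is a monotone function of one local coordinate. We put
\[
O_G=\{G\ne0\},\qquad\wt G(\theta,s)=G(\phi_s\theta).
\]
A \emph{weight} is a smooth function $u=e^{-\ell(s)}$ on $(0,\infty)$ such that $\ell'\to0$ and $\ell/\log s\to\infty$ as $s\to\infty$, and all derivatives of $\ell$ of positive order are bounded for $s\ge1$.
\end{definition}

The function $\wt G$ is $1$-periodic in $s$. Passing between Cartesian coordinates and $(\theta,s)$ changes bounds on derivatives only by powers of $s$. Since $u$ decays faster than any power of $s$, the function $u\wt G$ extends by zero to a smooth function on $\R^4$. Write $J(u,G)$ for the stalk of $\J_{u\wt G}$ at the origin.

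For a Fr\'echet space $E$, consider the sequences $(e_k)$ in $E$ on which every continuous seminorm is $O(u(k)^m)$ for all $m$. Let $\Lambda_u(E)$ be the space of these sequences modulo those which are eventually zero. Put $\Lambda_u=\Lambda_u(\R)$.

\begin{lemma}\label{lem:wang}
For admissible $G$ and a weight $u$, there is a long exact sequence
\[
\cdots\to H^pJ(u,G)\to\Lambda_u\otimes H^p_c(O_G)\xrightarrow{\ D\ }\Lambda_u\otimes H^p_c(O_G)\to H^{p+1}J(u,G)\to\cdots,
\]
where $(Dv)_k=v_k-\phi_1^*v_{k-1}$. It is natural for the inclusions given by $u\le u'$ near infinity and $|G|\le C|G'|$.
\end{lemma}
\begin{proof}
Consider the complexes of Fr\'echet spaces
\[
E=\J_{\wt G}\bigl(S^3\times(0,\tfrac32)\bigr),\qquad E'=\J_{\wt G}\bigl(S^3\times(0,\tfrac12)\bigr).
\]
By Lemma \ref{lem:J}(i), $J(u,G)$ consists of the germs at $s=\infty$ of forms whose derivatives, in the product metric, are all $O((u|\wt G|)^m)$ for every $m$. Restrict such a form to the sets $S^3\times(k,k+\frac32)$ and translate by $-k$. This gives a Mayer--Vietoris sequence
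\[
0\to J(u,G)\to\Lambda_u(E)\to\Lambda_u(E')\to0 .
\]
The last map sends $(e_k)$ to $\bigl(e_k(\theta,s)-e_{k-1}(\theta,s+1)\bigr)$. A periodic partition of unity shows that it is surjective.

In the coordinates $(\phi_s\theta,s)$, the function $\wt G$ becomes $G$. By Example \ref{ex:star}, the gauge $|\wt G|$ is therefore acyclic at each of its zeros. So $\J_{\wt G}$ is a fine resolution of the constant sheaf on $\{\wt G\ne0\}$, extended by zero. It follows that both $E$ and $E'$ have cohomology $H_c^*(O_G)$, which is finite-dimensional. Translation of $s$ by $1$ induces $\phi_1^*$.

It remains to see that $\Lambda_u(-)$ commutes with the cohomology of $E$ and $E'$. Their differentials have closed range, because the cohomology is finite-dimensional. So it suffices to show that $\Lambda_u(-)$ preserves short exact sequences of Fr\'echet spaces. Only surjectivity needs proof. Given a sequence $(e_k)$ in the quotient space representing an element of $\Lambda_u(-)$, choose $m_k\to\infty$ so slowly that $u(k)^{-m_k}e_k\to0$. By the open mapping theorem, this null sequence lifts to a null sequence. Multiplying the lift by $u(k)^{m_k}$ gives the required preimage.
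\end{proof}

\begin{lemma}\label{lem:shift}
For $\mu>0$, consider the operator $(v_k)\mapsto(v_k-\mu v_{k-1})$ on $\Lambda_u$.
\begin{enumerate}
\item If $\mu<1$, it is surjective, with kernel spanned by $(\mu^k)$.
\item If $\mu>1$, or if $\mu=1$ and $u$ is decreasing, it is bijective.
\end{enumerate}
\end{lemma}
\begin{proof}
A sequence in the kernel is eventually a multiple of $(\mu^k)$. The latter belongs to $\Lambda_u$ exactly when $\mu<1$. A preimage of $(g_k)$ is given by
\[
v_k=\sum_{1\le i\le k}\mu^{k-i}g_i\quad(\mu<1),\qquad v_k=-\sum_{i>k}\mu^{k-i}g_i\quad(\mu\ge1).
\]
For $\mu\ne1$ it lies in $\Lambda_u$, because $u(i)\le C_\ve u(k)e^{\ve|k-i|}$ for every $\ve>0$. For $\mu=1$, use $\sum_{i>k}u(i)^{m+1}\le u(k)^m\sum_iu(i)$.
\end{proof}

\subsection{The topological condition is not sufficient}
\begin{theorem}\label{thm:twist}
Consider the following smooth functions on $\R^4$, extended by zero at the origin:
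\[
f_0(x)=e^{-1/|x|}\im w\Bigl(\frac x{|x|}\Bigr),\qquad
f_1(x)=e^{-1/|x|}\im\Bigl(e^{2\pi i/|x|^2}w\Bigl(\frac x{|x|}\Bigr)\Bigr).
\]
Then $f_1=f_0\circ h$ for a homeomorphism $h$ of $\R^4$, and both $|f_0|$ and $|f_1|$ satisfy (Top) at every zero. The derived zero locus of $f_0$ is \ala. For the derived zero locus $X_1$ of $f_1$, we have
\[
\cdR_{X_1,0}\simeq\R\oplus\R^2[-1].
\]
\end{theorem}
\begin{proof}
Take $h(\theta,s)=(\phi_s\theta,s)$ and $h(0)=0$. Zero is a regular value of $\im w$, so $f_0$ is a submersion at its zeros other than the origin. Also, $|f_0|$ is non-decreasing along rays from the origin. Hence Example \ref{ex:star} applies to $|f_0|$ at every zero. Condition (Top) passes to $|f_1|$ through $h$.

We have $f_1=u\wt G$, with $u=e^{-\sqrt s}$ and the admissible function $G=\im w$. Here $O_G=O_+\sqcup O_-$. By \eqref{eq:Hc} and Lemma \ref{lem:shift}, the map $D$ of Lemma \ref{lem:wang} is surjective in all degrees. Its kernel has dimension two and lies in degree $2$. So $J(u,G)$ has cohomology $\R^2$ in degree $2$, and none in other degrees. The result follows from the exact sequence $0\to J(u,G)\to\Omega_0^\bullet\to\Q_{f_1,0}\to0$ and Theorem \ref{thm:model}.
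\end{proof}

\subsection{The topological condition is not necessary}
\begin{theorem}\label{thm:invisible}
There is a smooth map $f\colon\R^4\to\R^3$, vanishing only at the origin, which cuts out an \ala{} derived manifold and for which (Top) and (Iso) fail.
\end{theorem}
\begin{proof}
\emph{Step 1: construction.} Let $\psi\colon\R\to[0,1]$ be smooth and non-decreasing, with zero set $(-\infty,0]$. Put $G=\psi(\im w+\frac14)$.

The function $\im w$ has no critical values in $[-\frac14,0]$. Indeed, $w$ is a submersion where $|w|<\frac12$. At the remaining points with $|\im w|\le\frac14$, the derivative of $\im w$ along the flow is $2\pi\operatorname{Re}w\ne0$. Thus $G$ is admissible, and $O_+\subset O_G$ is a homotopy equivalence. So \eqref{eq:Hc} and the description of $\phi_1^*$ hold for $O_G$.

Let $t$ be a local coordinate on $\mathsf K$. For small $r>0$, put $G'=\psi(r^2-t^2-|\zeta|^2)$, extended by zero. This function is admissible and invariant under the whole flow. The set $O_{G'}$ is a small ball on which $\wt G$ is bounded below by a positive constant, uniformly in $s$.

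Define weights by
\[
u_1=e^{-s^{1/2}},\qquad u_2=\exp\bigl(-s^{1/4}\cos^2(\log s)-s^{1/2}\sin^2(\log s)\bigr),\qquad u_3=e^{-s^{1/4}}.
\]
For $s\ge1$ we have $u_1\le u_2\le u_3\le1$. Our map is
\[
f=(u_1,\ u_2\wt G,\ u_3G').
\]

\emph{Step 2: acyclicity.} All complexes in this step are stalks at the origin. Put $f'=(u_1,u_3G')$. By Example \ref{ex:star}, $\J_{f'}$ is exact. Lemma \ref{lem:J}(iii) gives
\begin{align*}
\J_f&=\J_{f'}+J(u_2,G),\\
\J_{f'}\cap J(u_2,G)&=\J_{u_1u_2\wt G}+\J_{u_2u_3\wt GG'}=J(u_1,G)+J(u_2,G'),\\
J(u_1,G)\cap J(u_2,G')&=\J_{u_1u_2\wt GG'}=J(u_1,G').
\end{align*}
Here we used that $\J_\rho=\J_{\rho'}$ whenever $C^{-1}\rho^2\le\rho'\le C\rho$. Put $C_u=J(u,G)/J(u,G')$. The three identities give an exact sequence
\[
0\to C_{u_1}\to C_{u_2}\to\J_f/\J_{f'}\to0 .
\]

The map $H^*_c(O_{G'})\to H^*_c(O_G)$ is an isomorphism onto the part of degree $3$. In degree $2$, the map $D$ is surjective for every weight, by Lemma \ref{lem:shift}. By Lemma \ref{lem:wang}, the complex $J(u,G')$ therefore has no cohomology below degree $3$, and $J(u,G')\to J(u,G)$ is an isomorphism on cohomology in degrees at least $3$.

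Hence $C_u$ has cohomology only in degree $2$, where it is the kernel of $D$. This kernel is spanned by $(\lambda^{-k})\otimes v$, where $v$ is an eigenvector with eigenvalue $\lambda^{-1}$. The generator is the same for all $u$. So $C_{u_1}\to C_{u_2}$ is a quasi-isomorphism, and $\J_f$ is exact.

\emph{Step 3: failure of (Top).} We work in the coordinates $(\phi_s\theta,s)$, in which $\wt G$ becomes $G$. Put $s_k=e^{k\pi}$ and $s_k^\pm=e^{(k\pm1/2)\pi}$. Then $u_2=u_3$ at $s_k$, and $u_2=u_1$ at $s_k^\pm$.

Since $H_1(O_G)\ne0$, there are loops $\gamma\subset S^3\setminus O_G$ and $\gamma'\subset O_G$ with non-zero linking number. Let $\Delta$ be a $2$-chain with boundary $\gamma$ in the closed ball $S^3\setminus O_{G'}$. Close the cylinder $\gamma\times[s_k^-,s_k^+]$ by the two chains $\Delta\times\{s_k^\pm\}$, with suitable signs. This gives a $2$-cycle $z_k$.

The cycles $z_k$ shrink to the origin, and on $z_k$ we have $|f|<\delta_k$, where $\delta_k=2u_1(s_k^-)$. In $\R^4$, the cycle $z_k$ links $\gamma'\times\{s_k\}$ non-trivially. To see this, intersect it with a chain in $S^3\times\{s_k\}$ bounded by that loop.

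On $\gamma'\times\{s_k\}$ we have $|f|\ge c\exp(-s_k^{1/4})$ with $c>0$. For every fixed $N$, this exceeds $\delta_k^{1/N}$ for large $k$. Thus $z_k$ does not bound in $\{|f|<\delta_k^{1/N}\}$. So (Top) fails, and by Proposition \ref{prop:iso} so does (Iso).
\end{proof}

\begin{remark}
Theorem \ref{thm:twist} shows that no condition invariant under homeomorphisms can replace (Fill). Theorem \ref{thm:invisible} shows that the remainder $a-\pd c$ in \eqref{eq:fill} has to be allowed even when $a$ is a cycle.
\end{remark}

\section{Spaces on which the de Rham theorem can hold}\label{sec:spaces}
In this section, we ask what the de Rham theorem says about the space $X(\R)$ alone. A space is \emph{cohomologically locally connected over $\R$} if every neighbourhood of a point contains a smaller one such that restriction is zero on reduced sheaf cohomology.

\subsection{A necessary condition and a sufficient condition}
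\begin{theorem}\label{thm:spaces}
Let $X$ be a derived manifold cut out by $f\colon\R^n\to\R^k$, and let $Z=X(\R)$.
\begin{enumerate}
\item If $X$ is \ala, then $Z$ is cohomologically locally connected over $\R$.
\item If $Z$ is compact and locally contractible, there is a smooth function $g$ on $\R^{n+6}$ with zero set $Z\times0$, whose derived zero locus is \ala{} and receives a closed immersion from $X$.
\end{enumerate}
\end{theorem}

Part (ii) uses two theorems of geometric topology.

The first is due to Quinn \cite[\S3.1]{Q}. Let $Z$ be a compact absolute neighbourhood retract in $\R^d$, with $d\ge6$ and $\dim Z\le d-3$. Suppose that its complement is locally $1$-connected at the points of $Z$. Then $Z$ has a closed neighbourhood which is the mapping cylinder of a map $M\to Z$ from a closed topological manifold.

The second is due to Kirby--Siebenmann \cite[Essay I, Theorems 4.1 and 5.1]{KS}. Let $M$ be a closed topological manifold of dimension at least $5$. Every smooth structure on $M\times(0,1)$ is carried to a product structure by a homeomorphism which moves points by less than any prescribed positive continuous function.

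\begin{proof}
(i) The complex $\Q_f(U)$ computes $H^*(U\cap Z,\underline\R)$. So the assertion is Lemma \ref{lem:baire}(i).

(ii) \emph{Step 1: a neighbourhood.} A compact locally contractible subset of $\R^n$ is an absolute neighbourhood retract. By general position, the complement of $Z=Z\times0$ in $\R^{n+6}$ is locally $1$-connected at $Z$. The two theorems give an open neighbourhood
\[
Z\cup\bigl(M\times(0,1)\bigr)
\]
with the mapping cylinder topology, in which $M$ is smooth and $M\times(0,1)$ is smoothly embedded. Let $t$ be the cylinder coordinate, with $t=0$ on $Z$. The cylinder lines give a deformation retraction onto $Z$ which does not increase $t$.

\emph{Step 2: filling constants.} Call a pair of balls $V\subseteq U$ \emph{good} if there is a locally bounded function $C$ on $(0,1)$ with the following property. For each $\tau$, every cycle $z$ in $V\cap\{t<\tau\}$ bounds a chain supported in $U\cap\{t\le\tau\}$ of mass at most $C(\tau)\M(z)$. We claim that if $x\in U\cap Z$, then $(V,U)$ is good for every sufficiently small ball $V$ containing $x$.

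Take a neighbourhood $U'\Subset U$ of $x$. Retract to $Z$ and then use local contractibility. This gives a neighbourhood $V'\subseteq U'$ of $x$ such that
\[
V'\cap\{t<\tau\}\to U'\cap\{t<\tau\}
\]
is null-homotopic for every $\tau$. Let $V\Subset V'$. Fix $\tau_0\in(0,1)$ and a small $\eta>0$.

For a sufficiently fine fixed grid, the deformation theorem moves cycles in $V\cap\{t<\tau_0+\eta\}$ to cellular cycles in $V'\cap\{t<\tau_0+2\eta\}$. These form a finite-dimensional space, and they all bound in $U'\cap\{t<\tau_0+2\eta\}$. So every cycle $z$ in $V\cap\{t<\tau_0+\eta\}$ has a filling there of mass at most a constant times $\M(z)$.

Now let $|\tau-\tau_0|<\eta$, and suppose that $z$ lies in $\{t<\tau\}$. Push the filling forward by the retraction which replaces $t$ by $\min(t,\tau)$. This map is the identity near the support of $z$. On $\{t<\tau_0+2\eta\}$ its local Lipschitz constants are bounded independently of $\tau$. If $\eta$ is small, it carries the filling into $U$. This proves the claim.

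\emph{Step 3: the equation.} For $j\ge2$, choose a smooth function $\psi_j$ which is $0$ on $[0,2^{-j}]$, strictly increasing on $[2^{-j},\frac12]$, and $1$ on $[\frac12,1)$. The function $\psi_j\circ t$, extended by $1$, is smooth on $\R^{n+6}$ and vanishes near $Z$. Put
\[
\varphi=\sum_jc_j\psi_j,\qquad g=\sum_jc_j\,\psi_j\circ t .
\]
For $\tau\le2^{-j+1}$ we have $\varphi(\tau)\le\sum_{i\ge j}c_i$. We may therefore choose $c_j>0$ decreasing so fast that the following hold.
\begin{itemize}
\item The function $g$ is smooth and belongs to $\J_{(f,y)}$, where $y$ denotes the six new coordinates.
\item For each of the countably many good pairs of rational balls, $\varphi(\tau)C(\tau)\le1$ for small $\tau$.
\end{itemize}

The function $\varphi$ is strictly increasing on $[0,\frac12]$. So for small $\delta=\varphi(\tau)$ we have $\{g<\delta\}=\{t<\tau\}$. For a good rational pair, every cycle $z$ in $V_\delta$ then bounds in $U_{2\delta}$ with mass at most $\delta^{-1}\M(z)$. Thus $g$ satisfies (Iso) at each zero, and its derived zero locus is \ala{} by Proposition \ref{prop:iso} and Corollary \ref{cor:deRham}.

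By Lemma \ref{lem:J}(iv), $g$ lies in the ideal $(f,y)$. So the closed immersion $X\to\R^{n+6}$ factors through the derived zero locus of $g$.
\end{proof}

\begin{remark}
Every closed subset of $\R^n$ is a zero set. So every compact locally contractible subset underlies an \ala{} derived manifold, whether or not it is triangulable. A different necessary condition, conical o-minimality, is proposed in \cite[Proposition 5.16]{T}. It does not hold as stated: the line $x_2=0$ in $\R^2$ is \ala, but it meets the immersed curve $(t,e^{-1/t^2}\sin(1/t))$ in infinitely many isolated points near the origin.
\end{remark}

\subsection{A question about underlying spaces}
\begin{question}\label{q:clc}
Does every compact subset of $\R^n$ which is cohomologically locally connected over $\R$ underlie an \ala{} derived manifold?
\end{question}
Our construction needs a mapping cylinder neighbourhood, and so it applies only to locally contractible sets.

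\end{document}
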